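\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F_2}
\newcommand{\G}{\Gamma}
\newcommand{\bx}{\boxtimes}
\newcommand{\tr}{^{\top}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Energy barriers of tensor product codes are not multiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the energy barrier of the tensor product of two binary codes, that is, the number of parity checks that must be violated simultaneously in order to pass from one codeword to another by single bit flips. If the factors have distances $d_A,d_B$ and barriers $E_A,E_B$, then sweeping the product one line at a time costs $\min\{d_AE_B,d_BE_A\}$, and Zhao conjectured that no path does better. We show that this fails by a polynomial factor, even for asymptotically good LDPC codes with a linear barrier. For every $\alpha\in[3/2,2]$ we construct such codes, of length $N$, whose tensor square has barrier of order $N^\alpha$, whereas the conjectured order is $N^2$. We also show that the conjecture holds up to a constant when one of two LDPC factors is locally testable. Finally, we give an exact formula that carries these results over to quantum hypergraph product codes of any dimension.
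\end{abstract}

\section{Introduction}
\label{sec1}
A list of parity checks defines a spin system in which the energy of a word is the number of checks it violates and the ground states are the codewords. The \textit{energy barrier} of the code is the lowest energy level at which two ground states are joined by single spin flips. It is a standard measure of the protection that a classical or quantum memory offers against thermal noise, see Bravyi and Terhal~\cite{BT09}.

Products are a basic way of creating large barriers. The Ising chain has a bounded barrier, while its tensor square, the planar Ising model, has a barrier proportional to the side length. The quantum analogues are the hypergraph products of Tillich and Z\'emor~\cite{TZ14} and their higher-dimensional versions~\cite{ZP19}, which include the four-dimensional toric code. For two LDPC factors, Zhao, Doherty and Kim~\cite{ZDK24} expressed the barrier of the hypergraph product through the classical barriers, up to an additive constant. With three or more factors, one is led to the barrier of a classical tensor product.

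The natural way to create a codeword of a tensor product is to sweep a strip across the array. This costs the distance of one factor times the barrier of the other, and it underlies the ``strip argument'' of Rakovszky and Khemani~\cite{RK24}. Products of expander codes are treated in~\cite{DKLOR24}. For general factors, Zhao~\cite{Z25} proved a lower bound of the order of the smaller distance. He conjectured that the better of the two sweeps is always optimal, and reported numerical evidence from random codes.

In this paper we disprove the conjecture. Our counterexamples have bounded check weights and degrees, constant rate, linear distance and a linear energy barrier. The barrier of their tensor square is nevertheless of order $N^{3/2}$, where $N$ is the length of a factor. It is therefore polynomially smaller even than the product of the two barriers.

The statement is classical, but the construction starts from a good quantum code. We build one factor from its $X$-checks and the other from its $Z$-checks. The identity matrix then has low energy in the product, and we show that it can be turned into a nonzero codeword by changing a bounded number of rows or columns at a time. Three further steps are needed. The checks must be made linearly independent without losing the barrier. The stabilizers of the quantum code, which would be light classical codewords, must be removed by extra checks. Finally, the original checks must be amplified so that the extra ones become affordable.

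The closest earlier use of the identity matrix concerns distance. Zeng and Pryadko~\cite[Theorem 8]{ZP20}, generalizing an example of Bravyi and Hastings~\cite{BH14}, observed that the product of a quantum code with its $X$--$Z$ mirror image has a logical operator of weight at most the length of one factor. This is the idea we borrow. In our setting the distance is exactly multiplicative, and the saving occurs only along the path.

\section{Model description and main results}
\label{sec2}
All vectors and matrices are over $\F$, and $|\cdot|$ denotes the number of nonzero entries. We write $[n]=\{1,\dots,n\}$ and $\row X$ for the row space of $X$. A matrix is \textit{$w$-sparse} if each row and each column has at most $w$ nonzero entries. A family of matrices is \textit{LDPC} if they are all $w$-sparse for the same $w$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

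The barrier depends on the chosen checks, so by a \textit{code} we mean a check matrix $A$. Its \textit{length} is the number of columns, its \textit{codewords} are the elements of $\ker A$, and its \textit{distance} $d(A)$ is the least weight of a nonzero codeword. The \textit{energy} of a word $x$ is $|Ax|$. A \textit{path} is a finite sequence of words in which consecutive terms differ in at most one coordinate, and its \textit{height} is the largest energy along it. The \textit{energy barrier} is
\[
\G(A):=\min\bigl\{\text{height of }\omega : \omega \text{ is a path from $0$ to a nonzero codeword}\bigr\},
\]
with $\min\emptyset=\infty$.

Let $A,B$ be codes of lengths $N_A,N_B$. The words of the \textit{tensor product} $A\bx B$ are the $N_A\times N_B$ matrices $M$. Its checks are those of $A$ on every column and those of $B$ on every row, so its energy is
\begin{equation}
\label{eq:energy}
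\cE(M):=|AM|+|MB\tr|.
\end{equation}
Products of more factors are defined in the same way, by checking every axis-parallel line.

Suppose that both codes have nonzero codewords. We may run an optimal path for $B$ in all the rows indexed by a lightest nonzero codeword of $A$, advancing these rows in turn. Doing the same with columns shows that, for LDPC codes, $\G(A\bx B)$ is at most of order
\begin{equation}
\label{eq:strip}
\min\{d(A)\,\G(B),\ d(B)\,\G(A)\}.
\end{equation}
In fact \eqref{eq:strip} is an exact upper bound for all codes. To see this, let $c_A$ be a lightest nonzero codeword of $A$ and let $(y_t)$ be an optimal path for $B$. The matrices $c_Ay_t\tr$ have energy $d(A)|By_t|$, and the only additional cost is that of the single column being flipped between two of them. We use \eqref{eq:strip} only up to this lower-order cost, which for $w$-sparse codes is at most $2w\,d(A)$. The conjecture in~\cite{Z25} is that no path has height below \eqref{eq:strip}.

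In the other direction, following a row or a column that is nonzero at the end of a path gives
\begin{equation}
\label{eq:trivial}
\G(A\bx B)\ge\max\{\G(A),\G(B)\}.
\end{equation}
Our main result is the following.

\begin{thm}[Tensor products with low energy barrier]
\label{thm:main}
There is an absolute constant $w$ for which the following statements hold.
\begin{itemize}
\item[\textup{(i)}] For every $\alpha\in[3/2,2]$ there are $w$-sparse codes $H$ of arbitrarily large length $N$ with
\[
\dim\ker H\asymp d(H)\asymp\G(H)\asymp N\qquad\text{and}\qquad \G(H\bx H)\asymp N^{\alpha}.
\]
\item[\textup{(ii)}] For all integers $1\le E\le N$ there are $w$-sparse codes $A,B$, with lengths and distances $\asymp N$, such that
\[
\G(A)\asymp\G(B)\asymp E\qquad\text{and}\qquad \G(A\bx B)\le C\bigl(N+E\sqrt N\bigr).
\]
\item[\textup{(iii)}] There are codes $A,B$ of arbitrarily large length $n$ and distances $\asymp n$, with rows of weight at most $w$ but with no bound on the column weights, such that
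\[
\G(A)\asymp\G(B)\asymp\G(A\bx B)\asymp n^2 .
\]
\end{itemize}
\end{thm}

The conjectured orders in the three cases are $N^2$, $NE$ and $n^3$. By (i), the length, dimension, distance and barrier of the factors do not even determine the exponent of the barrier of the product. By (ii), the conjecture fails by an unbounded factor at every growing value of $E$. For $E\le\sqrt N$, the bound in (ii) matches the lower bound of~\cite{Z25} up to a constant. By (iii), the trivial bound \eqref{eq:trivial} can be sharp up to a constant once the LDPC condition is dropped. We do not determine the smallest possible exponent in (i), which lies between $1$ and $3/2$.

The conjecture does hold, up to a constant, under a hypothesis on just one factor. A code $A$ is \textit{$\rho$-sound} if $|Ax|\ge\rho\,\dist(x,\ker A)$ for every word $x$. For LDPC codes and constant $\rho$, this is local testability.

\begin{thm}[Products with a locally testable factor]
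\label{thm:ltc}
Let $A,B$ be codes with nonzero codewords. If $A$ is $\rho$-sound and $B$ is $w$-sparse, then
\[
\G(A\bx B)\ge\min\{1,\rho/w\}\;d(A)\,\G(B).
\]
\end{thm}

We next turn to quantum codes. Regard check matrices $H_1,\dots,H_r$ as maps $H_i:K_i^0\to K_i^1$ between coordinate spaces. For $I\subseteq[r]$, let $K_I$ be the tensor product of the spaces $K_i^1$ for $i\in I$ and $K_i^0$ for $i\notin I$, with its standard basis. Put $K^p:=\bigoplus_{|I|=p}K_I$. The map $\delta^p:K^p\to K^{p+1}$ acts on $K_I$ as the sum, over $i\notin I$, of $H_i$ applied in the $i$-th factor. For $1\le p\le r-1$, the \textit{hypergraph product code at level $p$} is the CSS code with check matrices $\delta^p$ and $(\delta^{p-1})\tr$.

Let $\G^p(H_1,\dots,H_r)$ be the least height, for the energy $|\delta^px|$, of a path from $0$ to $\ker\delta^p\setminus\im\delta^{p-1}$. This is the barrier for one type of Pauli errors. The barrier for the other type is $\G^{r-p}(H_1\tr,\dots,H_r\tr)$, and the barrier of the quantum code is the smaller of the two.

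\begin{thm}[Energy barrier of hypergraph products]
\label{thm:hgp}
For arbitrary matrices $H_1,\dots,H_r$ and $1\le p\le r-1$,
\[
\G^p(H_1,\dots,H_r)=\min\Bigl\{\G\bigl(\bx_{i\notin I}H_i\bigr) : |I|=p,\ \ker H_i\tr\neq0\text{ for all }i\in I\Bigr\}.
\]
\end{thm}

For $r=2$, this removes the LDPC hypothesis and the additive constant from the theorem of~\cite{ZDK24}. For $r=4$, it transfers our counterexample to quantum codes.

\begin{cor}[Four-dimensional products with low energy barrier]
\label{cor:4d}
There is an LDPC family of codes $H$ with independent rows, whose length $N$ is unbounded and whose dimension, distance and barrier are $\asymp N$, such that the level-two hypergraph product of $H,H,H\tr,H\tr$ has barrier at most $CN^{3/2}$ for both types of errors.
\end{cor}

The conjecture would give order $N^2$ for these codes.

\section{Analysis of the energy landscape}
\label{sec3}
Parts (i) and (ii) of Theorem~\ref{thm:main} come from one construction with three parameters. The next theorem lists its properties and is proved in Section~\ref{sec5}.

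\begin{thm}[Energy landscape properties of the two factors]
\label{thm:structure}
There are a constant $w_2$ and an infinite set $\cN$ of positive integers, whose consecutive elements have bounded ratio, with the following property. For all $n\in\cN$ and all integers $T\ge1$, $D\ge0$, there are $w_2$-sparse codes $A,B$ of length $n(T+D)$ such that
\begin{itemize}
\item[\textup{(i)}] $d(A)\asymp d(B)\asymp n(T+D)$ and $\G(A)\asymp\G(B)\asymp nT$;
\item[\textup{(ii)}] for every $w'$-sparse code $B'$ with a nonzero codeword, both $\G(A\bx B')$ and $\G(B\bx B')$ are at least $T\,\G(B')/w'$;
\item[\textup{(iii)}] $\G(A\bx B)\le C\bigl(nT^2+n^2(T+D)\bigr)$.
\end{itemize}
\end{thm}

The proofs use three known existence results, which we collect here.

\begin{prop}[Expanding codes and graphs]
\label{prop:inputs}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] \textup{(\cite{LZ22}, \cite[Theorem 8.2]{HL22}; see also \cite{ABN23})} There are constants $w_0,\eta,\beta>0$ and infinitely many lengths $n$, with bounded consecutive ratios, for which the following holds. There are $w_0$-sparse matrices $X_0,Z_0$ with $n$ columns such that $X_0Z_0\tr=0$, $\rank X_0+\rank Z_0<n$, and
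\[
|X_0x|\ge\beta\,\dist(x,\row Z_0)\quad\text{whenever }\dist(x,\row Z_0)\le\eta n.
\]
The same inequality holds with $X_0$ and $Z_0$ interchanged.
\item[\textup{(b)}] \textup{(\cite{SS96,HLW06})} For every $\theta>0$ there are $\Delta$ and $\kappa\in(0,1)$ such that, for all large $m$, there is a $\Delta$-sparse matrix $L$ with $m$ columns and at most $\theta m$ rows satisfying $|Ly|\ge2|y|$ whenever $|y|\le\kappa m$.
\item[\textup{(c)}] \textup{(\cite{HLW06})} There is a constant $g$ such that, for every $T\ge1$, there is a multigraph $G_T$ on $[T]$ of maximum degree at most $g$ in which at least $\min\{|S|,T-|S|\}$ edges leave each set $S$.
\end{itemize}
\end{prop}

Statement (a) is the small-set boundary and coboundary expansion of quantum Tanner codes. These are built over the groups $\mathrm{PSL}_2(q^i)$ with $q$ fixed, which gives the bounded ratios. For (b), take a random bipartite graph of left degree $8$ and large constant right degree. Small sets $S$ of left vertices have at least $5|S|$ neighbors, and hence at least $2|S|$ unique neighbors. For (c), repeat each edge of a bounded-degree expander a constant number of times.

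\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(ii)]
We begin with (ii). Choose $n\in\cN$ with
\[
E/\sqrt N\le n\le C\max\{1,E/\sqrt N\},
\]
and set $T:=\lceil E/n\rceil$ and $D:=\lceil N/n\rceil-T$. Since $n\le CE\le CN$, we have $nT\asymp E$ and $n(T+D)\asymp N$. Theorem~\ref{thm:structure}(i) gives the required distances and barriers. Theorem~\ref{thm:structure}(iii) gives
\[
\G(A\bx B)\le C\bigl(E^2/n+nN\bigr)\le C\bigl(E\sqrt N+N\bigr).
\]

For (i), take $D=0$ and write $m:=nT$. If $\alpha<2$, let $n\in\cN$ be large and set $T:=\lceil n^{(\alpha-1)/(2-\alpha)}\rceil$. If $\alpha=2$, let $n=\min\cN$ and let $T$ be large. In both cases $T\ge n$ and $T\asymp m^{\alpha-1}$.

Let $L$ be the matrix with $m$ columns given by Proposition~\ref{prop:inputs}(b) for $\theta=1/2$. Then $\dim\ker L\ge m/2$ and $d(L)>\kappa m$. A path from $0$ to a nonzero codeword passes through weight $\lfloor\kappa m\rfloor$, so $\G(L)\ge2\lfloor\kappa m\rfloor$. Let $H$ be the block diagonal matrix with blocks $A,B,L$. It has length $N=3m$, and its dimension, distance and barrier are all $\asymp N$.

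A word of $H\bx H$ consists of nine blocks, and its energy is the sum of their energies. Hence $\G(H\bx H)$ is the least of the nine barriers $\G(A'\bx B')$ with $A',B'\in\{A,B,L\}$. Since $T\ge n$, Theorem~\ref{thm:structure}(iii) gives $\G(A\bx B)\le CmT$. By Theorem~\ref{thm:structure}(ii) and transposition, every product having $A$ or $B$ as a factor has barrier at least $cmT$.

It remains to bound $\G(L\bx L)$ from below. A nonzero codeword of $L\bx L$ has weight at least $d(L)^2>\kappa^2m^2$. Every path to it therefore visits a matrix $M$ of weight $\mu:=\lfloor\kappa^2m^2/2\rfloor$. Call a row or column of $M$ \textit{heavy} if its weight exceeds $\kappa m$. At most $(\mu/\kappa m)^2\le\mu/2$ entries lie in both a heavy row and a heavy column. So at least $\mu/2$ nonzero entries lie in a line that is not heavy, and the expansion of $L$ gives $\cE(M)\ge\mu\ge cmT$.

We conclude that $\G(H\bx H)\asymp mT\asymp N^\alpha$.
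\end{proof}

We now prove Theorem~\ref{thm:ltc}, which is also needed for Theorem~\ref{thm:structure}(ii). The proof decodes each column separately, as is customary in the study of robust testability of tensor products~\cite{DSW06}.

\begin{proof}[Proof of Theorem~\ref{thm:ltc}]
Fix a rule assigning to each word a nearest codeword of $A$. Let $\overline M$ be the result of applying this rule to every column of $M$. Soundness gives $|M+\overline M|\le|AM|/\rho$, and hence
\begin{equation}
\label{eq:decode}
|\overline MB\tr|\le|MB\tr|+w\,|M+\overline M|\le\max\{1,w/\rho\}\,\cE(M).
\end{equation}

Let $(M_t)$ be a path from $0$ to a nonzero codeword of $A\bx B$, and let $i$ index a nonzero row of its last term. Consecutive matrices $\overline M_t$ differ in at most one column. Their $i$-th rows therefore form a path from $0$ to a nonzero codeword of $B$. At some time $t$ this row violates at least $\G(B)$ checks, so $\overline M_tB\tr$ has at least $\G(B)$ nonzero columns. Each of these columns is a codeword of $A$. Thus $|\overline M_tB\tr|\ge d(A)\G(B)$, and \eqref{eq:decode} completes the proof.
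\end{proof}

\section{Algebraic features of quantum check matrices}
\label{sec4}
The path constructed in Section~\ref{sec5} needs, for each check, a word that violates this check and no other. The checks must therefore be linearly independent. Simply deleting redundant checks might destroy the barrier, so we first mix them by an expander.

\begin{lem}[Independent checks with a linear barrier]
\label{lem:independent}
For all $w_0$ and $\gamma_0>0$ there are $w_1$, $n_0$ and $\gamma>0$ with the following property. Let $X_0$ be a $w_0$-sparse matrix with $n\ge n_0$ columns and at least $\gamma_0n$ nonzero rows. Then there is a $w_1$-sparse matrix $X$ whose rows form a basis of $\row X_0$, such that
\begin{itemize}
\item[\textup{(i)}] $|Xx|\le w_1|X_0x|$ for every $x$;
\item[\textup{(ii)}] on every path from $0$ along which $|X_0x|$ reaches $\gamma_0n$, the quantity $|Xx|$ reaches $\gamma n$.
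\end{itemize}
\end{lem}

\begin{proof}
Discard the zero rows of $X_0$, and let $m\ge\gamma_0n$ be the number of remaining rows. The support of a row meets the supports of at most $w_0(w_0-1)$ other rows. A greedy choice thus yields at least $m/w_0^2$ rows with disjoint supports, so $\rank X_0\ge m/w_0^2$.

Take $L,\Delta,\kappa$ from Proposition~\ref{prop:inputs}(b) with $\theta=1/(2w_0^2)$. Let $u_1,\dots,u_\ell$ be the rows of $LX_0$, so that $2\ell\le\rank X_0$. We define $u_1',\dots,u_\ell'$ in turn.
\begin{itemize}
\item If $u_i$ is not in the span of $u_1',\dots,u_{i-1}'$, set $u_i':=u_i$.
\item Otherwise, consider the span of $u_1',\dots,u_{i-1}'$ together with the rows of $X_0$ selected at earlier steps. Its dimension is at most $2(i-1)<\rank X_0$. Select a row $f$ of $X_0$ outside it and set $u_i':=u_i+f$.
\end{itemize}
The vectors $u_i'$ are independent, and no row is selected twice. They are therefore the rows of $(L+F)X_0$ for a $1$-sparse matrix $F$. Extend them to a basis of $\row X_0$ by adding rows of $X_0$, and let $X$ be the resulting matrix. Then $X=\Lambda X_0$ with $\Lambda$ a $(\Delta+2)$-sparse matrix. This gives the sparsity of $X$ and statement (i), with $w_1:=(\Delta+2)w_0$.

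For (ii), put $\gamma:=\kappa\gamma_0/2$. Let $x$ be the first word on the path for which $y:=X_0x$ has weight at least $\gamma n$. If $n$ is large, then $|y|\le\gamma n+w_0\le\kappa m$. Hence
\[
|Xx|\ge|(L+F)y|\ge|Ly|-|Fy|\ge2|y|-|y|\ge\gamma n. \qedhere
\]
\end{proof}

\begin{lem}[The quantum code]
\label{lem:css}
There are constants $w_1\ge1$, $\gamma>0$ and an infinite set $\cN$ with bounded consecutive ratios such that the following holds. For every $n\in\cN$ there are $w_1$-sparse matrices $X\in\F^{a\times n}$ and $Z\in\F^{b\times n}$ such that
\begin{itemize}
\item[\textup{(i)}] $\rank X=a$, $\rank Z=b$, $a+b<n$ and $XZ\tr=0$;
\item[\textup{(ii)}] every path from $0$ to $\ker X\setminus\row Z$ contains a word $x$ with $|Xx|\ge\gamma n$, and the same holds with $X$ and $Z$ interchanged.
\end{itemize}
\end{lem}

\begin{proof}
Let $X_0,Z_0$ be as in Proposition~\ref{prop:inputs}(a), with $n$ large. We first recall why expansion gives a linear barrier, as in~\cite{LWH23}. Along a path from $0$ to $\ker X_0\setminus\row Z_0$, the quantity $\dist(x,\row Z_0)$ starts at $0$ and changes by at most one at each step. At the endpoint it is positive while $X_0x=0$, so it exceeds $\eta n$ there. It therefore equals $\lfloor\eta n\rfloor$ at some word $x$ of the path, and this word has $|X_0x|\ge\gamma_0n$ with $\gamma_0:=\beta\eta/2$.

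Such paths exist, because $\rank X_0+\rank Z_0<n$. In particular $X_0$ has at least $\gamma_0n$ nonzero rows. The same holds for $Z_0$. Now apply Lemma~\ref{lem:independent} to both matrices. Their row spaces and kernels are unchanged, and (i) and (ii) follow.
\end{proof}

From now on $X,Z,w_1,\gamma$ and $\cN$ are as in Lemma~\ref{lem:css}. For $P\subseteq[n]$, we write $X_P$ for the submatrix of $X$ formed by the columns in $P$.

\begin{lem}[Decomposition of the identity]
\label{lem:identity}
There are disjoint sets $P,Q\subseteq[n]$ and matrices $U\in\F^{b\times n}$, $V\in\F^{n\times a}$ such that
\begin{itemize}
\item[\textup{(i)}] no nonzero vector of $\row Z$ vanishes on $P$, and no nonzero vector of $\row X$ vanishes on $Q$;
\item[\textup{(ii)}] $UZ\tr=I_b$ and $XV=I_a$;
\item[\textup{(iii)}] the matrix $\Pi:=I_n+Z\tr U+VX$ is nonzero, satisfies $X\Pi=0$ and $\Pi Z\tr=0$, and vanishes on the rows in $P$ and on the columns in $Q$.
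\end{itemize}
\end{lem}

\begin{proof}
Choose $P$ of size $b$ with $Z_P$ invertible. From $XZ\tr=0$ we get $X_P(Z_P)\tr=X_{P^c}(Z_{P^c})\tr$. Every column of $X_P$ is therefore a combination of columns of $X_{P^c}$. So $X_{P^c}$ has rank $a$, and we can choose $Q\subseteq P^c$ of size $a$ with $X_Q$ invertible. This gives (i).

Let $U$ equal $((Z_P)\tr)^{-1}$ on the columns in $P$ and zero elsewhere. Let $V$ equal $(X_Q)^{-1}$ on the rows in $Q$ and zero elsewhere. Then (ii) holds, and
\[
X\Pi=X+0+X=0,\qquad \Pi Z\tr=Z\tr+Z\tr+0=0.
\]
On the rows in $P$, the matrix $Z\tr U$ agrees with $I_n$ and $VX$ vanishes. On the columns in $Q$, the matrix $VX$ agrees with $I_n$ and $Z\tr U$ vanishes. So $\Pi$ vanishes on these rows and columns. Finally, $\rank(Z\tr U+VX)\le a+b<n$, so $\Pi\ne0$.
\end{proof}

\section{Proofs for tensor product codes}
\label{sec5}
We first define the two factors and estimate their distances and barriers. We then construct a reference path from $0$ to $\Pi$ and lift it to their product. This proves Theorem~\ref{thm:structure}. The same reference path also gives Theorem~\ref{thm:main}(iii).

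Fix $n\in\cN$, $T\ge1$ and $D\ge0$. The bits of $A$ are indexed by the pairs $(q,s)\in[n]\times[T+D]$. For a given $q$, the bits with $s\le T$ form the \textit{cloud} of $q$ and the others form its \textit{tail}. The checks of $A$ are the following.
\begin{itemize}
\item \textit{Cloud checks:} $x(q,s)+x(q,s')=0$ for every $q\in[n]$ and every edge $ss'$ of $G_T$.
\item \textit{Main checks:} the $a$ equations $X\,x(\cdot,s)=0$, for every $s\in[T]$.
\item \textit{Pins:} $x(q,1)=0$ for every $q\in P$.
\item \textit{Tail checks:} $x(q,s)+x(q,s+1)=0$ for every $q\in[n]$ and $T\le s<T+D$.
\end{itemize}
The code $B$ is defined in the same way, with $Z$ and $Q$ in place of $X$ and $P$. Both codes are $w_2$-sparse with $w_2:=g+w_1+3$. Replacing a variable by copies tied along an expander is the degree reduction of Papadimitriou and Yannakakis~\cite{PY91}. Here it lets each row of $X$ count $T$ times, while each pin counts only once.

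The codewords of $A$ are the words $x(q,s)=z_q$, where $z\in\ker X$ vanishes on $P$. Every column of $\Pi$ is such a vector $z$, so nonzero codewords exist. By Lemma~\ref{lem:identity}(i),
\begin{equation}
\label{eq:logical}
\text{every nonzero } z\in\ker X\text{ that vanishes on $P$ lies in }\ker X\setminus\row Z .
\end{equation}
The analogous statements hold for $B$, using the rows of $\Pi$.

\begin{prop}[Distance and barrier of the factors]
\label{prop:factors}
We have
\[
\frac{\gamma}{w_1}\,n(T+D)\le d(A)\le n(T+D),\qquad \frac{\gamma}{w_1}\,nT\le\G(A)\le w_2\,nT,
\]
and the same bounds hold for $B$.
\end{prop}

\begin{proof}
Let $z$ be as in \eqref{eq:logical}. Flipping its nonzero coordinates one at a time gives a path along which $|Xx|\le w_1|z|$. By Lemma~\ref{lem:css}(ii), $|z|\ge\gamma n/w_1$. The corresponding codeword has weight $(T+D)|z|$, which gives the bounds on $d(A)$.

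To reach this codeword, first flip its cloud bits, keeping the energy at most $w_2nT$. Then flip the bits of each tail in increasing order of $s$. During this second phase only tail checks are violated, and at most one for each $q$. Hence $\G(A)\le w_2nT$.

For the lower bound, associate with a word $x$ the vector $\bar x\in\F^n$ of majority values on the clouds, breaking ties toward $0$. Let
\[
\mu(x):=\sum_{s\in[T]}|x(\cdot,s)+\bar x|
\]
be the number of cloud bits that disagree with their majority. By Proposition~\ref{prop:inputs}(c), $x$ violates at least $\mu(x)$ cloud checks. Therefore
\begin{equation}
\label{eq:majority}
T\,|X\bar x|\le\sum_{s\in[T]}|X\,x(\cdot,s)|+w_1\,\mu(x)\le w_1\,|Ax|.
\end{equation}
If $(x_t)$ is a path from $0$ to a nonzero codeword of $A$, then by \eqref{eq:logical} the sequence $(\bar x_t)$ is a path from $0$ to $\ker X\setminus\row Z$. Lemma~\ref{lem:css}(ii) gives a time $t$ with $|X\bar x_t|\ge\gamma n$. By \eqref{eq:majority}, $|Ax_t|\ge\gamma nT/w_1$. The proof for $B$ is the same.
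\end{proof}

\subsection*{Passing through the identity matrix}
For an $n\times n$ matrix $M$, put
\[
h(M):=|XM|+|MZ\tr|.
\]
Flipping one entry of $M$ changes $h$ by at most $2w_1$. Every nonzero row and column of $\Pi$ lies behind a barrier of order $n$. The next proposition shows that all these barriers can be crossed with a total energy of order $n$.

\begin{prop}[Reference path]
\label{prop:reference}
There is a path of $n\times n$ matrices from $0$ to $\Pi$ along which $h\le4w_1^2n$.
\end{prop}

\begin{proof}
We concatenate three paths. Let $J_i$ denote the diagonal matrix, of the appropriate size, whose first $i$ diagonal entries are $1$ and whose other entries are $0$.

The first path goes from $0$ to $I_n$ by flipping the diagonal entries. It has $n$ steps, so $h\le2w_1n$ along it.

The second path passes through the matrices
\[
M_i:=I_n+Z\tr J_iU,\qquad i=0,\dots,b.
\]
Using $XZ\tr=0$ and $UZ\tr=I_b$, we find
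\[
XM_i=X,\qquad M_iZ\tr=Z\tr(I_b+J_i).
\]
The last matrix is $Z\tr$ with its first $i$ columns erased, so $h(M_i)\le|X|+|Z|\le2w_1n$. The difference $M_i+M_{i-1}$ is the product of the $i$-th column of $Z\tr$ and the $i$-th row of $U$. It has at most $w_1n$ nonzero entries. Flipping them in any order keeps
\[
h\le2w_1n+2w_1\cdot w_1n\le4w_1^2n.
\]

The third path passes through the matrices
\[
M_i':=I_n+Z\tr U+VJ_iX,\qquad i=0,\dots,a,
\]
which run from $M_0'=M_b$ to $M_a'=\Pi$. Here
\[
XM_i'=(I_a+J_i)X,\qquad M_i'Z\tr=0,
\]
so $h(M_i')\le w_1n$. The difference $M_i'+M_{i-1}'$ is the product of the $i$-th column of $V$ and the $i$-th row of $X$. It again has at most $w_1n$ nonzero entries, and the same bound on $h$ holds while they are flipped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Statement (i) is Proposition~\ref{prop:factors}.

For (ii), let $R$ be the code of length $T$ with one equality check for each edge of $G_T$. By Proposition~\ref{prop:inputs}(c), it is $1$-sound and $d(R)=T$. Consider a path from $0$ to a nonzero codeword of $A\bx B'$. The columns of its last term are constant in $s$, so this term is nonzero on the rows of some cloud. Restrict the path to these $T$ rows. The checks of $R\bx B'$ on them are among the checks of $A\bx B'$. We thus obtain a path to a nonzero codeword of $R\bx B'$ whose height is no larger. Theorem~\ref{thm:ltc} gives
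\[
\G(A\bx B')\ge\G(R\bx B')\ge T\,\G(B')/w'.
\]
The same argument applies to $B$.

We now prove (iii). For an $n\times n$ matrix $M$ and $T\le S\le T+D$, define a word $M^{[S]}$ of $A\bx B$ by
\[
M^{[S]}\bigl((q,s),(q',s')\bigr):=
\begin{cases}
M_{qq'} & \text{if } s\le S \text{ and } s'\le S,\\
0 & \text{otherwise.}
\end{cases}
\]
Only the $nS$ columns with $s'\le S$ can be nonzero. They violate no cloud check of $A$, and exactly $TS\,|XM|$ main checks in total. Each of them violates at most $|P|$ pins and at most $n$ tail checks. The rows are treated in the same way, with $|MZ\tr|$ and $|Q|$. Since $|P|+|Q|\le n$, we obtain
\begin{equation}
\label{eq:lift}
\cE\bigl(M^{[S]}\bigr)\le TS\,h(M)+3n^2S .
\end{equation}
Moreover, flipping one entry changes $\cE$ by at most $2w_2$.

First let $M$ run along the path of Proposition~\ref{prop:reference} and follow the words $M^{[T]}$. Two consecutive words differ in at most $T^2$ entries, which we flip in any order. By \eqref{eq:lift}, this gives a path from $0$ to $\Pi^{[T]}$ of height at most
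\[
4w_1^2\,nT^2+3n^2T+2w_2T^2.
\]
Next follow the words $\Pi^{[S]}$ for $S=T,\dots,T+D$. Two consecutive words differ in at most $2n^2(T+D)$ entries, and $h(\Pi)=0$. By \eqref{eq:lift}, this part of the path has height at most $(3+4w_2)\,n^2(T+D)$.

By Lemma~\ref{lem:identity}(iii), the last word $\Pi^{[T+D]}$ is nonzero, its columns are codewords of $A$, and its rows are codewords of $B$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
When column weights are unrestricted, the clouds are not needed. For $n\in\cN$, let $A$ be the code of length $n$ whose checks are $n$ copies of each row of $X$, together with the pins $x_q=0$ for $q\in P$. Define $B$ similarly from $Z$ and $Q$.

By \eqref{eq:logical} and Lemma~\ref{lem:css}(ii), both barriers are at least $\gamma n^2$. As in Proposition~\ref{prop:factors}, both distances are at least $\gamma n/w_1$. In the product we have $\cE(M)\le n\,h(M)+n^2$ for every $M$, and $\Pi$ is a nonzero codeword. Proposition~\ref{prop:reference} therefore gives $\G(A\bx B)\le(4w_1^2+1)n^2$. Together with \eqref{eq:trivial}, this shows that all three barriers are $\asymp n^2$.
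\end{proof}

\section{Proofs for hypergraph product codes}
\label{sec6}
The proof of Theorem~\ref{thm:hgp} contracts a path against codewords of the transposed factors. For two factors this operation is used in~\cite{ZDK24}. We apply it to an arbitrary logical operator, so no passage to a canonical representative is needed.

Write $(K,\delta)$ for the complex defined in Section~\ref{sec2}. Fix $I\subseteq[r]$ with $|I|=p$, and let $(\widetilde K,\widetilde\delta)$ be the complex built in the same way from the matrices $H_i$ with $i\notin I$. Then $\widetilde\delta^{\,0}$ is the check matrix of $\bx_{i\notin I}H_i$.

Given vectors $y_i\in\ker H_i\tr$ for $i\in I$, define a linear map $\varphi_y:K\to\widetilde K$ as follows. On a summand $K_J$ with $J\supseteq I$, it applies the functional $y_i\tr$ in the $i$-th factor for every $i\in I$. On all other summands it is zero.

\begin{lem}[Properties of the contraction]
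\label{lem:contraction}
The map $\varphi_y$ does not increase weights, satisfies $\varphi_y\delta=\widetilde\delta\varphi_y$, and vanishes on $\im\delta^{p-1}$.
\end{lem}

\begin{proof}
Each standard basis vector is sent to a standard basis vector or to zero, which gives the first claim.

For the second, let $x\in K_J$. If $J\supseteq I$, then $\delta$ and $\varphi_y$ act in different factors of $x$, and the identity holds. If $J\not\supseteq I$, then $\varphi_yx=0$. In this case a term of $\delta x$ lies in a summand indexed by a superset of $I$ only if it is obtained by applying $H_i$ for some $i\in I$. Such a term is killed by $\varphi_y$, because $y_i\tr H_i=0$.

The last claim follows from the second, since $\varphi_y$ vanishes on $K^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hgp}]
We first prove the lower bound. Let $(x_t)$ be a path from $0$ to some $z\in\ker\delta^p\setminus\im\delta^{p-1}$. For each $i$, choose a complement $W_i$ of $\im H_i$ in $K_i^1$. By the K\"unneth formula,
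\[
z=\delta^{p-1}u+\sum_{|I|=p}z_I,\qquad z_I\in\bigotimes_{i\notin I}\ker H_i\otimes\bigotimes_{i\in I}W_i\subseteq K_I,
\]
and $z_I\ne0$ for some $I$. Fix such a set $I$. The standard pairing identifies $\ker H_i\tr$ with the dual of $W_i$. We can therefore choose $y_i\in\ker H_i\tr$, for $i\in I$, with $\varphi_y(z_I)\neq0$. In particular each $y_i$ is nonzero.

The map $\varphi_y$ kills $\delta^{p-1}u$ and the other summands of $K^p$, so $\varphi_y(z)=\varphi_y(z_I)\ne0$. By Lemma~\ref{lem:contraction}, $(\varphi_y(x_t))$ is a path from $0$ to a nonzero codeword of $\bx_{i\notin I}H_i$, and
\[
|\widetilde\delta^{\,0}\varphi_y(x_t)|=|\varphi_y(\delta^px_t)|\le|\delta^px_t|.
\]
Hence the height of $(x_t)$ is at least $\G(\bx_{i\notin I}H_i)$.

For the upper bound, let $I$ be any set allowed in the minimum. For $i\in I$, choose a nonzero $y_i\in\ker H_i\tr$ and a standard basis vector $e_i\in K_i^1$ with $y_i\tr e_i=1$. The map
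\[
\iota:\widetilde K^0\to K_I,\qquad \iota(x):=x\otimes\bigotimes_{i\in I}e_i,
\]
preserves weights. It also preserves energies, because $\delta$ acts on $K_I$ only in the factors outside $I$. Since $\varphi_y\iota$ is the identity, Lemma~\ref{lem:contraction} shows that $\iota(x)\notin\im\delta^{p-1}$ for $x\ne0$. Thus $\iota$ turns each path from $0$ to a nonzero codeword of $\bx_{i\notin I}H_i$ into a path of the same height from $0$ to $\ker\delta^p\setminus\im\delta^{p-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:4d}]
Let $H_0$ be a code from Theorem~\ref{thm:main}(i) with $\alpha=3/2$ and $N$ large. Since $\G(H_0)\ge cN$, it has at least $cN$ nonzero rows. Lemma~\ref{lem:independent} gives an LDPC matrix $H$ with independent rows and the same kernel. Part (ii) of the lemma gives $\G(H)\ge cN$. Part (i), applied to every row and column in \eqref{eq:energy}, gives
\[
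\G(H\bx H)\le C\,\G(H_0\bx H_0)\le CN^{3/2}.
\]

Since $\ker H\tr=0$, the only set allowed in Theorem~\ref{thm:hgp} for $(H,H,H\tr,H\tr)$ and $p=2$ is $I=\{3,4\}$. For the transposed tuple it is $I=\{1,2\}$. Both barriers of the quantum code are therefore equal to $\G(H\bx H)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABN23} A.~Anshu, N.~P.~Breuckmann and C.~Nirkhe. NLTS Hamiltonians from good quantum codes. In \textit{Proc. STOC}, 2023. arXiv:2206.13228.
\bibitem{BH14} S.~Bravyi and M.~B.~Hastings. Homological product codes. In \textit{Proc. STOC}, 2014. arXiv:1311.0885.
\bibitem{BT09} S.~Bravyi and B.~Terhal. A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes. \textit{New J. Phys.}, 11:043029, 2009.
\bibitem{DKLOR24} W.~De~Roeck, V.~Khemani, Y.~Li, N.~O'Dea and T.~Rakovszky. LDPC stabilizer codes as gapped quantum phases: stability under graph-local perturbations. arXiv:2411.02384, 2024.
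\bibitem{DSW06} I.~Dinur, M.~Sudan and A.~Wigderson. Robust local testability of tensor products of LDPC codes. In \textit{Proc. APPROX--RANDOM}, 2006.
\bibitem{HLW06} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \textit{Bull. Amer. Math. Soc.}, 43:439--561, 2006.
\bibitem{HL22} M.~Hopkins and T.-C.~Lin. Explicit lower bounds against $\Omega(n)$-rounds of sum-of-squares. In \textit{Proc. FOCS}, 2022.
\bibitem{LZ22} A.~Leverrier and G.~Z\'emor. Quantum Tanner codes. In \textit{Proc. FOCS}, 2022.
\bibitem{LWH23} T.-C.~Lin, A.~Wills and M.-H.~Hsieh. Geometrically local quantum and classical codes from subdivision. arXiv:2309.16104, 2023.
\bibitem{PY91} C.~H.~Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \textit{J. Comput. System Sci.}, 43:425--440, 1991.
\bibitem{RK24} T.~Rakovszky and V.~Khemani. The physics of (good) LDPC codes II. Product constructions. arXiv:2402.16831, 2024.
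\bibitem{SS96} M.~Sipser and D.~A.~Spielman. Expander codes. \textit{IEEE Trans. Inform. Theory}, 42:1710--1722, 1996.
\bibitem{TZ14} J.-P.~Tillich and G.~Z\'emor. Quantum LDPC codes with positive rate and minimum distance proportional to the square root of the blocklength. \textit{IEEE Trans. Inform. Theory}, 60:1193--1202, 2014.
\bibitem{ZP19} W.~Zeng and L.~P.~Pryadko. Higher-dimensional quantum hypergraph-product codes with finite rates. \textit{Phys. Rev. Lett.}, 122:230501, 2019.
\bibitem{ZP20} W.~Zeng and L.~P.~Pryadko. Minimal distances for certain quantum product codes and tensor products of chain complexes. arXiv:2007.12152, 2020.
\bibitem{Z25} G.~Zhao. Improved energy barrier in higher-dimensional hypergraph product codes. arXiv:2506.19219, 2025.
\bibitem{ZDK24} G.~Zhao, A.~C.~Doherty and I.~H.~Kim. On the energy barrier of hypergraph product codes. arXiv:2407.20526, 2024.
\end{thebibliography}

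\medskip
\noindent\textit{Correction to Section~\ref{sec2}.} The sentence after \eqref{eq:strip} calling it an exact upper bound for all codes is too strong. The argument given there proves $\G(A\bx B)\le d(A)\,(\G(B)+2w)$ for $w$-sparse codes, and the symmetric bound. No theorem or proof in this paper uses that sentence.

\end{document}
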